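\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\title{Synchronization and convergence of Erev--Roth learning\\ in $2\times m$ games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the learning rule of Erev and Roth, each of two players draws an action from an urn and adds the resulting payoff to the weight of that action. We prove that, in every nondegenerate $2\times m$ game with positive payoffs, the mixed strategies converge almost surely to a Nash equilibrium, and we identify the possible limits. No constant-sum or potential structure is assumed. For $3\times3$ games the statement is false. The main step is to find units in which the two urns synchronize. We also obtain the exact speed of convergence to a mixed equilibrium: it is of order $(\log n)^{-1/2}$, with an explicit deterministic constant.
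\end{abstract}

\section{Introduction}

Whether players who adapt to their experience end up at a Nash equilibrium is one of the oldest questions of game theory. Two families of learning rules have received much of the attention, and they are understood to very different degrees.

In {\em fictitious play}, each player knows her payoff matrix and best responds to the past actions of her opponent. Here it is known exactly which sizes of game guarantee convergence. The empirical frequencies approach equilibrium in nondegenerate $2\times2$ games \cite{Miy}, and more generally in nondegenerate $2\times m$ games \cite{Ber}, while they can cycle in $3\times3$ games \cite{Sha}.

In {\em reinforcement learning}, a player sees only her own payoffs, and repeats more often what has paid well. The prototype is the P\'olya urn, in which a color gains weight each time it is drawn. The proportions in a single P\'olya urn are martingales. This is lost when several urns interact, but Dai Pra, Louis and Minelli \cite{DLM} showed how to recover convergence for mean-field interaction. The average of the urns is conserved in mean, the discrepancy between urns is small in a quadratic sense, and a quasi-martingale argument turns this into almost sure {\em synchronization}.

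We study the basic model of Erev and Roth \cite{ER}, a standard description of learning in laboratory games. It consists of two urns that interact through payoff matrices $A$ and $B$:
\begin{itemize}
\item each player starts with a positive weight on each of her actions;
\item in each round the players independently draw actions $i$ and $j$, with probabilities proportional to the weights; the first player then adds $A_{ij}$ to the weight of $i$, and the second adds $B_{ij}$ to the weight of $j$.
\end{itemize}

Strict equilibria attract this process with positive probability \cite{LTW}. Hopkins and Posch \cite{HP} proved that it does not converge to non-equilibria or to linearly unstable equilibria, and that it does converge in rescaled partnership games. Beggs \cite{Beg} proved that strategies converge in {\em constant-sum} games with a unique equilibrium, if this equilibrium is pure or the game is $2\times2$. To our knowledge, convergence has remained open already for $2\times2$ games with a unique, mixed equilibrium that are not constant-sum, such as
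\[
A=\begin{pmatrix}10&1\\1&2\end{pmatrix},\qquad B=\begin{pmatrix}1&2\\2&1\end{pmatrix}.
\]
Games with a unique mixed equilibrium are the subject of \cite{ER}. In the $2\times2$ case linearization is inconclusive, because it has purely imaginary eigenvalues, and a closely related rule is known to cycle \cite{Pos}. The usual reduction to a zero-sum game is not available either, since adding a constant to a column of $A$ changes the process.

We prove almost sure convergence in {\em all} nondegenerate $2\times m$ games (Theorem~\ref{th:main}). Thus the sizes of game that guarantee convergence are the same as for fictitious play. We also find the exact asymptotic distance to a mixed limit (Theorem~\ref{th:rate}).

The proof has two parts. On the time scale $\log\log n$, the process follows a fictitious play with unequal clocks, and a Lyapunov function shows that at most two columns survive. We then measure the four surviving weights in different units, so that the subgame {\em becomes} constant-sum. In these units the picture resembles that of \cite{DLM}: the total size of the urns serves as a clock, the discrepancy between their sizes is square integrable, and this synchronization forces convergence.

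Several ingredients come from elsewhere. The first part is modelled on Berger's theorem \cite{Ber}, and uses Lyapunov functions for limiting paths as in \cite{BHS}. Changing units in this way is the barycentric transformation of replicator dynamics, and relative entropy is the usual Lyapunov function there \cite{HS}. After the change of units, the limiting equations are those of the $2\times2$ constant-sum case settled in \cite{Beg}. Lemma~\ref{lem:trap} is a variant of the non-convergence arguments of \cite{Pem}; see \cite{LL} for a neutral case.

Section~\ref{sec:model} defines the model and reduces it to a perturbed differential equation. Convergence is proved in Section~\ref{sec:sync}, and its speed is computed in Section~\ref{sec:rate}.

\section{The model}\label{sec:model}

\subsection{Definition}

Let $A$ and $B$ be $2\times m$ matrices with positive entries. We assume that the game is {\em nondegenerate}: no mixed strategy with a support of size $k$ has more than $k$ pure best responses. This excludes only finitely many hypersurfaces of payoffs.

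The weights at time $n\ge1$ are $a(n)\in(0,\infty)^2$ and $b(n)\in(0,\infty)^m$, with $a(1)$ and $b(1)$ arbitrary and fixed. Writing $|\cdot|$ for the $\ell^1$ norm, set
\[
\alpha_n=|a(n)|,\qquad \beta_n=|b(n)|,\qquad x(n)=\frac{a(n)}{\alpha_n},\qquad y(n)=\frac{b(n)}{\beta_n}.
\]
Given the past $\F_n$, a pair $(i,j)$ is drawn with probability $x_i(n)y_j(n)$, and
\[
a(n+1)=a(n)+A_{ij}e_i,\qquad b(n+1)=b(n)+B_{ij}e_j .
\]
The notation $f\asymp g$ means that $f/g$ is bounded above and away from zero. The constants in $\asymp$ and $O(\cdot)$ may be random, while $c$ and $C$ denote deterministic positive constants.

\subsection{Basic properties}

\begin{itemize}
\item Since payoffs are positive, $cn\le\alpha_n,\beta_n\le Cn$. By Azuma's inequality, almost surely
\begin{equation}\label{eq:lln}
a_i(n)=\sum_{k<n}x_i(k)(Ay(k))_i+O(n^{2/3}),\qquad
b_j(n)=\sum_{k<n}y_j(k)(B^Tx(k))_j+O(n^{2/3}).
\end{equation}

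\item The function $r\mapsto\max_j\,[rB_{1j}+(1-r)B_{2j}]$ is convex and piecewise linear on $[0,1]$. Let $\K\subset(0,1)$ be its finite set of kinks. The strategy $(r,1-r)$ has exactly two best responses if $r\in\K$, and a single one, $j(r)$, otherwise. By convexity, $B_{1,j(r)}$ is nondecreasing and $B_{2,j(r)}$ is nonincreasing in $r$.

\item The ratios $\lambda_j=A_{1j}/A_{2j}$ differ from $1$. Pure equilibria are strict. The other equilibria $(p,q)$, called {\em mixed}, correspond to the kinks $p_1\in\K$ at which $\lambda_{j(r)}-1$ changes sign. When such an equilibrium is fixed, we label by $1$ and $2$ the best responses to the left and to the right of the kink, so that
\[
B_{12}>B_{11},\qquad B_{21}>B_{22}.
\]
The equilibrium is {\em cyclic} if $A_{11}>A_{21}$ and $A_{22}>A_{12}$, as in matching pennies. It is a {\em saddle} if both inequalities are reversed.
\end{itemize}

The next lemma isolates the effect of the noise. Put
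\[
U_n=\sum_{k<n}\frac{y(k)}{\alpha_k},\qquad W_n=\sum_{k<n}\frac{x(k)}{\beta_k}.
\]

\begin{lemma}\label{lem:qm}
There are $\gamma\in(0,1)$ and finite random variables $\sigma_i,\sigma'_j$ such that, almost surely,
\[
\log a_i(n)=(AU_n)_i+\sigma_i+O(n^{-\gamma}),\qquad
\log b_j(n)=(B^TW_n)_j+\sigma'_j+O(n^{-\gamma}).
\]
\end{lemma}

\begin{proof}
Let $G_n=a_i(n+1)/a_i(n)-1$. Then
\[
\E(G_n|\F_n)=\frac{(Ay(n))_i}{\alpha_n},\qquad \E(G_n^2|\F_n)\le\frac{C}{n\,a_i(n)} .
\]
Each nonzero increment of $a_i$ lies between the smallest and the largest entry of $A$, so $\sum_{k\ge n}G_k^2\le C/a_i(n)$. Moreover $0\le G_n-\log(1+G_n)\le G_n^2/2$. Hence $\log a_i(n)-(AU_n)_i$ is a quasi-martingale, the sum of an $L^2$-bounded martingale and a bounded monotone sequence, and it has an almost sure limit $\sigma_i$.

Since $(AU_n)_i\ge c\log n$, it follows that $1/a_i(n)=O(n^{-c})$. The tail of the monotone part is therefore $O(n^{-c})$. For $\gamma<c/2$, the martingale $\sum_kk^\gamma[G_k-\E(G_k|\F_k)]$ has almost surely finite predictable quadratic variation, so it converges. Summation by parts shows that the tail of the martingale part is $O(n^{-\gamma})$. The proof for $b_j$ is the same.
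\end{proof}

Interpolate $U_n$ and $W_n$ linearly in $n$, and write $U(t),W(t)$ for their values at $n=e^t$. These are Lipschitz functions of $t$ with $|U(t)|\asymp|W(t)|\asymp t$. Define
\[
\hat a_i(t)=\exp\big((AU(t))_i+\sigma_i\big),\qquad \hat b_j(t)=\exp\big((B^TW(t))_j+\sigma'_j\big).
\]
For $n=\lfloor e^t\rfloor$, Lemma~\ref{lem:qm} says that these are $a_i(n)$ and $b_j(n)$ up to factors $1+O(e^{-\gamma t})$. With $h(t)=e^t/(\alpha_n\beta_n)$ we obtain, for almost every $t$,
\begin{equation}\label{eq:ode}
\dot U_j=h\,\hat b_j\,(1+O(e^{-\gamma t})),\qquad \dot W_i=h\,\hat a_i\,(1+O(e^{-\gamma t})),\qquad
|\hat a|\asymp|\hat b|\asymp h^{-1}\asymp e^t .
\end{equation}
Until Lemma~\ref{lem:trap} we argue on a fixed realization for which \eqref{eq:ode} holds.

\section{Synchronization}\label{sec:sync}

\begin{theorem}\label{th:main}
In every nondegenerate $2\times m$ game with positive payoffs, and for all initial weights, $(x(n),y(n))$ converges almost surely to a Nash equilibrium. An equilibrium is the limit with positive probability if and only if it is pure or cyclic.
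\end{theorem}

We first show that at most two columns survive. We then prove synchronization in a cyclic subgame, and finally rule out the saddles.

\subsection{Selection of a subgame}

Let $R(t)=W_1(t)/|W(t)|$.

\begin{prop}\label{prop:select}
There is $\delta\in(0,\gamma]$ such that, almost surely, either $(x(n),y(n))$ converges to a pure equilibrium, or the event
\[
\Omega_{p,q}=\big\{R(t)\to p_1,\ \text{ and }\ \hat b_j(t)=O(e^{(1-\delta)t})\text{ whenever }q_j=0\big\}
\]
occurs for some mixed equilibrium $(p,q)$.
\end{prop}

By the Arzel\`a--Ascoli theorem, every sequence $T_k\to\infty$ has a subsequence along which $s\mapsto(U(T_ks),W(T_ks))/T_k$ converges locally uniformly. We call such a limit $(u,w)$ a {\em fluid limit}. Its coordinates are Lipschitz and nondecreasing, and \eqref{eq:ode} gives:
\begin{itemize}
\item[(F1)] $\max_i(Au(s))_i=\max_j(B^Tw(s))_j=s$;
\item[(F2)] $u_j$ is locally constant where $(B^Tw(s))_j<s$, and $w_i$ is locally constant where $(Au(s))_i<s$.
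\end{itemize}
Write $\theta=(Au)_1-(Au)_2$ and $r=w_1/|w|$. With $\theta^\pm=\max(\pm\theta,0)$, define
\[
\Phi(r)=\int_0^r\log\lambda_{j(\rho)}\,d\rho,\qquad
E_j(u,w)=\frac1{|w|^2}\Big(\frac{\theta^+w_2}{B_{1j}}+\frac{\theta^-w_1}{B_{2j}}\Big)-\Phi(r).
\]
Let $E^*$ and $E_*$ be the maximum and the minimum of $E_j$ over the best responses $j$ to $(r,1-r)$. When they agree we write $E$. Both are homogeneous of degree zero, $E^*$ is upper semicontinuous and $E_*$ is lower semicontinuous.

\begin{lemma}\label{lem:fluid}
There is $c_0>0$ such that, along every fluid limit and for $0<s_1<s_2$,
\begin{equation}\label{eq:lyap}
E^*(s_2)\le E_*(s_1)-c_0\int_{s_1}^{s_2}|\dot r|\,ds .
\end{equation}
If $r$ is constant on $[s_1,s_2]$, then $r\in\K\cup\{0,1\}$ and $E^*=E_*=-\Phi(r)$ on this interval.
\end{lemma}

\begin{proof}
Let $c_0$ be the smallest of the positive numbers $\log\lambda_j-1+1/\lambda_j$ and $\lambda_j-1-\log\lambda_j$.

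Consider a component of $\{\theta>0\}$. There $w_2$ is constant by (F2), and $w_1$ is strictly increasing by (F1). If $w_2=0$, then $r=1$ and $E=-\Phi(1)$ throughout. Otherwise $r$ is strictly increasing and meets each kink at most once. Between kinks only the coordinate $j=j(r)$ of $u$ varies, and (F1) gives $\dot u_j=1/A_{1j}$ and $\dot w_1=1/B_{1j}$. Thus
\[
\dot\theta=1-\frac1{\lambda_j},\qquad \dot r=\frac{w_2}{B_{1j}|w|^2},\qquad E=\theta\dot r-\Phi(r).
\]
Since $\ddot r\le0$, we get $\dot E\le(1-1/\lambda_j-\log\lambda_j)\dot r\le-c_0|\dot r|$. At a kink $B_{1,j(r)}$ jumps up, so $E$ jumps down from $E^*$ to $E_*$. This proves \eqref{eq:lyap} when $s_1,s_2$ lie in the closure of the component.

On a component of $\{\theta<0\}$, either $r=0$ and $E=0$, or $r$ is strictly decreasing. In the latter case, between kinks,
\[
\dot\theta=\lambda_j-1,\qquad \dot r=-\frac{w_1}{B_{2j}|w|^2},\qquad E=\theta\dot r-\Phi(r).
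\]
Again $\theta\ddot r\le0$, so $\dot E\le(\lambda_j-1-\log\lambda_j)\dot r\le-c_0|\dot r|$. The jumps are downward because $B_{2,j(r)}$ increases as $r$ decreases. So \eqref{eq:lyap} holds here too.

Suppose that $\theta(s)=0$ and $r(s)\notin\K$. Near $s$ only one coordinate of $u$ varies, and it is strictly increasing, so $s$ is an isolated zero of $\theta$. Hence $r\in\K$ at all but countably many zeros of $\theta$, and $\dot r=0$ almost everywhere on $\{\theta=0\}$. On this set $E=-\Phi(r)$, and $\Phi(r)$ is locally Lipschitz in $s$. The increment of $E$ between two zeros of $\theta$ is therefore the sum of its increments over the components of $\{\theta\ne0\}$ in between. Splitting $[s_1,s_2]$ at the first and last zeros of $\theta$, if there are any, gives \eqref{eq:lyap}.

If $r$ is constant on $[s_1,s_2]$, the above shows that $\theta>0$ forces $w_2=0$, that $\theta<0$ forces $w_1=0$, and that $\theta\equiv0$ forces $r\in\K$. This is the last assertion.
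\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:select}]
The sequence $\eta_k=E^*(U(2^k),W(2^k))$ is bounded. For a fluid limit along a subsequence of $T_k=2^k$, semicontinuity gives, along that subsequence,
\begin{equation}\label{eq:semi}
\liminf\eta_k\ge E_*(1),\qquad \limsup\eta_{k+1}\le E^*(2).
\end{equation}
Suppose that $\eta_k$ does not converge. Choose $L$ strictly between its lower and upper limits and outside the finite set $-\Phi(\K\cup\{0,1\})$. Then $\eta_k\le L<\eta_{k+1}$ infinitely often, so some fluid limit has $E_*(1)\le L\le E^*(2)$. By Lemma~\ref{lem:fluid}, $r$ is constant on $[1,2]$ and $L\in-\Phi(\K\cup\{0,1\})$, a contradiction.

So $\eta_k$ converges. By \eqref{eq:semi}, every fluid limit along powers of two has $E^*(2)\ge E_*(1)$. Its $r$ is then constant on $[1,2]$, with a value in $\K\cup\{0,1\}$. Consequently the distance from $R(t)$ to this finite set tends to zero. Being continuous, $R(t)$ converges to some $r_\infty\in\K\cup\{0,1\}$.

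Recall that $\max_j(B^TW(t))_j=t+O(1)$. If $j$ is not a best response to $(r_\infty,1-r_\infty)$, it follows that $\hat b_j=O(e^{(1-\delta)t})$ for a suitable $\delta$. Then $y_j(n)\to0$, and $U_j$ is bounded by \eqref{eq:ode}. If every best response $j$ has $\lambda_j>1$, then
\[
\log(\hat a_1/\hat a_2)=\sum_j(A_{1j}-A_{2j})U_j+O(1)\to+\infty .
\]
In this case $x(n)\to e_1$, hence $r_\infty=1$ and $y(n)\to e_{j(1)}$, and the limit is a pure equilibrium. The case in which every best response has $\lambda_j<1$ is symmetric. In the remaining case $r_\infty$ is the kink of a mixed equilibrium.
\end{proof}

On $\Omega_{p,q}$ the columns $j\ge3$ can be absorbed in the error terms. For $i,j\in\{1,2\}$, \eqref{eq:ode} gives
\begin{equation}\label{eq:sub}
\begin{split}
\frac{d}{dt}\log\hat a_i&=h\,(A_{i1}\hat b_1+A_{i2}\hat b_2)(1+O(e^{-\delta t})),\\
\frac{d}{dt}\log\hat b_j&=h\,(B_{1j}\hat a_1+B_{2j}\hat a_2)(1+O(e^{-\delta t})).
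\end{split}
\end{equation}
We measure the distance to the equilibrium by
\[
\Theta=\log\frac{\hat a_1p_2}{\hat a_2p_1},\qquad \Psi=\log\frac{\hat b_1q_2}{\hat b_2q_1}.
\]

\subsection{Synchronization in a cyclic subgame}

\begin{prop}\label{prop:cyclic}
If $(p,q)$ is cyclic, then $(\Theta,\Psi)\to(0,0)$ almost surely on $\Omega_{p,q}$.
\end{prop}

The equilibrium is cyclic exactly when the four ratios
\begin{equation}\label{eq:ratios}
k_1=\frac{A_{21}}{A_{11}},\qquad k_2=\frac{A_{12}}{A_{22}},\qquad l_1=\frac{B_{11}}{B_{12}},\qquad l_2=\frac{B_{22}}{B_{21}}
\end{equation}
lie in $(0,1)$. The following lemma provides the units in which the urns should be compared.

\begin{lemma}\label{lem:units}
If $(p,q)$ is cyclic, there are $\mu_1,\mu_2,\nu_1,\nu_2>0$ such that
\[
\nu_jA_{ij}+\mu_iB_{ij}=1\qquad\text{for all }i,j\in\{1,2\}.
\]
\end{lemma}

\begin{proof}
The system
\begin{equation}\label{eq:fix}
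\tilde A_{11}=1-l_1+l_1k_2\tilde A_{22},\qquad \tilde A_{22}=1-l_2+l_2k_1\tilde A_{11}
\end{equation}
has a solution in $(0,1)^2$, because its right side is a contraction that maps $[0,1]^2$ into $(0,1)^2$. Put $\tilde A_{21}=k_1\tilde A_{11}$, $\tilde A_{12}=k_2\tilde A_{22}$ and $\tilde B_{ij}=1-\tilde A_{ij}>0$. Each column of $\tilde A$ is a positive multiple of the corresponding column of $A$. Equations \eqref{eq:fix} read $\tilde B_{11}=l_1\tilde B_{12}$ and $\tilde B_{22}=l_2\tilde B_{21}$, so each row of $\tilde B$ is a positive multiple of the corresponding row of $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cyclic}]
For $i,j\in\{1,2\}$, set $\tilde a_i=\hat a_i/\mu_i$ and $\tilde b_j=\hat b_j/\nu_j$. These satisfy \eqref{eq:sub} with the constant-sum payoffs $\tilde A_{ij}=\nu_jA_{ij}$ and $\tilde B_{ij}=\mu_iB_{ij}$. Let
\[
X=\frac{\tilde a_1}{|\tilde a|},\qquad Y=\frac{\tilde b_1}{|\tilde b|},\qquad \chi=\frac{|\tilde a|}{|\tilde a|+|\tilde b|},\qquad \tau=\log(|\tilde a|+|\tilde b|).
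\]
On $\Omega_{p,q}$ we have $|\tilde a|\asymp|\tilde b|\asymp e^t$. So $\tau=t+O(1)$, and $\chi$ stays away from $0$ and $1$.

The game $(\tilde A,\tilde B)$ has the equilibrium proportional to $(p_i/\mu_i)$ and $(q_j/\nu_j)$. Let $\tilde p,\tilde q\in(0,1)$ be its probabilities for action $1$, and let $v\in(0,1)$ be the value. Then $\Theta$ is the difference between the log-odds of $X$ and of $\tilde p$, and likewise for $\Psi$, $Y$ and $\tilde q$. The first player's expected payoff at $(X,Y)$ is $v+\pi$, where
\[
\pi=d\,(X-\tilde p)(Y-\tilde q),\qquad d=\tilde A_{11}-\tilde A_{12}-\tilde A_{21}+\tilde A_{22}>0 .
\]

Since $\tilde A_{ij}+\tilde B_{ij}=1$, equations \eqref{eq:sub} give
\[
\dot\tau=\frac{h\,|\tilde a|\,|\tilde b|}{|\tilde a|+|\tilde b|}\,(1+O(e^{-\delta t}))\asymp1 .
\]
We use $\tau$ as the clock for large times, and denote derivatives in $\tau$ by primes. Let $\eps=\chi-v$ be the discrepancy between the sizes of the two urns. Up to additive errors $O(e^{-\delta\tau})$,
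\begin{equation}\label{eq:red}
\Theta'=\frac{d\,(Y-\tilde q)}{\chi},\qquad \Psi'=-\frac{d\,(X-\tilde p)}{1-\chi},\qquad \eps'=-\eps+\pi .
\end{equation}
Write $I(\rho,\rho')=\rho\log\frac{\rho}{\rho'}+(1-\rho)\log\frac{1-\rho}{1-\rho'}\ge0$, and set
\[
H=v\,I(\tilde p,X)+(1-v)\,I(\tilde q,Y),\qquad D=H+I(v,\chi).
\]
We have $\partial_\Theta I(\tilde p,X)=X-\tilde p$, $\partial_\Psi I(\tilde q,Y)=Y-\tilde q$ and $\partial_\chi I(v,\chi)=\eps/(\chi(1-\chi))$. So \eqref{eq:red} yields
\begin{equation}\label{eq:HD}
H'=-\frac{\pi\eps}{\chi(1-\chi)}+O(e^{-\delta\tau}),\qquad D'=-\frac{\eps^2}{\chi(1-\chi)}+O(e^{-\delta\tau}).
\end{equation}
Thus $D$ is bounded, so that $X$ and $Y$ stay away from $0$ and $1$, and
\[
\int^\infty\eps^2\,d\tau<\infty .
\]
Since $\eps$ is Lipschitz, $\eps\to0$: the two urns synchronize.

To conclude we use twice the following fact: if $f\to0$ and $f'=g+o(1)$ with $g$ Lipschitz, then $g\to0$. Applied to $\eps$, it gives $\pi\to0$. Applied to $\pi$, it gives
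\[
\frac{X(1-X)}{\chi}(Y-\tilde q)^2-\frac{Y(1-Y)}{1-\chi}(X-\tilde p)^2\to0 .
\]
The two terms are nonnegative, and both their product and their difference tend to zero. So each tends to zero, which means that $X\to\tilde p$ and $Y\to\tilde q$.
\end{proof}

\subsection{Almost sure convergence}

Let $z(n)=(a(n),b(n))/n$. Then $z(n+1)-z(n)=(\Delta_{n+1}-z(n))/(n+1)$, where $\Delta_{n+1}$ is the vector of weights added in round $n$, and
\[
\E(\Delta_{n+1}|\F_n)-z(n)=F(z(n)),\qquad F(a,b)=\big(x_i(Ay)_i-a_i,\ y_j(B^Tx)_j-b_j\big)_{i,j}.
\]
In the coordinates $\alpha=|a|$, $\beta=|b|$, $x=a/\alpha$, $y=b/\beta$, the equation $\dot z=F(z)$ reads
\begin{equation}\label{eq:F}
\begin{aligned}
\alpha\dot x_i&=x_i\big((Ay)_i-x^TAy\big),&\qquad \dot\alpha&=x^TAy-\alpha,\\
\beta\dot y_j&=y_j\big((B^Tx)_j-x^TBy\big),&\qquad \dot\beta&=x^TBy-\beta .
\end{aligned}
\end{equation}
An equilibrium $(p,q)$ corresponds to the zero $z^*=\big((p^TAq)\,p,\ (p^TBq)\,q\big)$ of $F$. By \eqref{eq:lln}, $(x(n),y(n))\to(p,q)$ implies $z(n)\to z^*$ almost surely.

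\begin{lemma}\label{lem:trap}
If $(p,q)$ is a saddle, then $\Prob(z(n)\to z^*)=0$. If it is cyclic, then the event that $|z(n)-z^*|=O(n^{-\rho})$ for some $\rho>0$ has probability zero.
\end{lemma}

\begin{proof}
All constants in this proof are deterministic. The Jacobian of \eqref{eq:F} at $z^*$ is block triangular. The coordinates $\alpha,\beta,y_3,\dots,y_m$ contribute negative eigenvalues. The block of $(x_1,y_1)$ has zero diagonal. Its eigenvalues are nonzero and purely imaginary in the cyclic case, and real of opposite signs for a saddle.

By the stable manifold theorem \cite{Kel}, there is a smooth locally invariant manifold $\mathcal S$ through $z^*$, tangent to the generalized eigenspaces of the negative eigenvalues. Its codimension is two or one, respectively. Write $\mathcal S=\{f=0\}$ near $z^*$, where $f$ is a smooth submersion. Since $F$ is tangent to $\mathcal S$, we have $Df\,F=J(z)f$ for a smooth matrix $J(z)$. Here $J(z^*)$ is the map that the Jacobian induces on the quotient by the tangent space of $\mathcal S$. After a linear change of $f$, it is antisymmetric in the cyclic case and a positive number for a saddle. Let $V=\|f\|_2^2$. On a small ball $\mathcal U$ around $z^*$,
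\[
DV\,F=\varphi V,\qquad |\varphi|\le C,\qquad
\varphi\ge-C|z-z^*|\ \text{ (cyclic)},\qquad \varphi\ge0\ \text{ (saddle)}.
\]

At $z^*$, the four outcomes $(i,j)\in\{1,2\}^2$ move $(x_1,y_1)$ into the four open quadrants and leave $y_3,\dots,y_m$ at zero. The vectors tangent to $\mathcal S$ whose $y_3,\dots,y_m$ components vanish project into a line of the $(x_1,y_1)$ plane. So at least one outcome is not tangent to $\mathcal S$. Put $V_n=V(z(n))$ and $\varphi_n=\varphi(z(n))/(n+1)$. If $\mathcal U$ is small enough, $n$ is large and $z(n)\in\mathcal U$, Taylor's formula for $f$ gives
\begin{equation}\label{eq:rec}
\begin{gathered}
\E(V_{n+1}|\F_n)=(1+\varphi_n)V_n+\varrho_n,\qquad cn^{-2}\le\varrho_n\le Cn^{-2},\\
\mathrm{Var}(V_{n+1}|\F_n)\le C(V_nn^{-2}+n^{-4}).
\end{gathered}
\end{equation}

Fix a large $N$. Let $S$ be the first $n\ge N$ such that $z(n)\notin\mathcal U$ or $\sum_{k=N}^n\varphi_k^->1/2$, and let $\Gamma_N=\{S=\infty,\ z(n)\to z^*\}$. The events $\Gamma_N$ increase with $N$, and their union contains the event in the statement. It therefore suffices to show that
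\begin{equation}\label{eq:levy}
\Prob(\Gamma_N|\F_N)\le1-c .
\end{equation}
Indeed, we then have $\Prob(\Gamma_N|\F_n)\le1-c$ for all $n\ge N$, and L\'evy's zero-one law gives $\Prob(\Gamma_N)=0$.

We condition on $\F_N$, and may assume that $z(N)\in\mathcal U$ and $\Prob(S=\infty)\ge1/2$. The products $\Pi_n=\prod_{k=N}^{n-1}(1+\varphi_k)$ are at least $1/2$ for $n\le S$, and at most $C$ for $n\le S\wedge2N$. Hence $M_n=V_{n\wedge S}/\Pi_{n\wedge S}$ is a bounded nonnegative submartingale, and $M_\infty=0$ on $\Gamma_N$. Let $\bar V=V_N+1/N$. By \eqref{eq:rec}, the compensator of $M$ is at most $C/N$, and its expected increase over $[N,2N]$ is at least $c/N$. Thus $\E M_n\le C\bar V$ and $\E M_\infty\ge c\bar V$. The martingale part of $M$ has variance at most
\[
C\sum_{n\ge N}\big(n^{-2}\,\E M_n+n^{-4}\big)\le C\bar V^2 .
\]
So $\E M_\infty^2\le C\bar V^2$, and the Cauchy--Schwarz inequality gives $\Prob(M_\infty>0)\ge c$. This proves \eqref{eq:levy}.
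\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Propositions \ref{prop:select} and \ref{prop:cyclic}, the process converges almost surely to a pure or cyclic equilibrium, unless $\Omega_{p,q}$ occurs for a saddle. We show that this has probability zero. On this event, \eqref{eq:sub} gives for $\bar\Psi=-\Psi$
\[
\frac{d\Theta}{dt}=g_1(t)S_1(\bar\Psi)+o(1),\qquad \frac{d\bar\Psi}{dt}=g_2(t)S_2(\Theta)+o(1).
\]
Here $g_1\asymp g_2\asymp1$, and $S_1,S_2$ are continuous strictly increasing functions that vanish at $0$.

Fix $\rho>0$. If $\min(\Theta,\bar\Psi)\ge\rho$ at a sufficiently late time, then both coordinates increase to $+\infty$. This gives $R(t)\to1$, which is excluded. By symmetry,
\[
\limsup\,\min(\Theta,\bar\Psi)\le0\le\liminf\,\max(\Theta,\bar\Psi).
\]
At late times with $\Theta-\bar\Psi\ge\rho$ we therefore have $\Theta\ge-o(1)$ and $\bar\Psi\le o(1)$, and also $\Theta\ge\rho/2$ or $\bar\Psi\le-\rho/2$. The derivative of $\Theta-\bar\Psi$ is then negative and bounded away from zero. The case $\Theta-\bar\Psi\le-\rho$ is symmetric, so $\Theta-\bar\Psi\to0$. With the last display this gives $(\Theta,\Psi)\to(0,0)$, and so $z(n)\to z^*$. By Lemma~\ref{lem:trap}, $\Prob(\Omega_{p,q})=0$.

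Conversely, let $(p,q)$ be pure or cyclic. We use \cite[Theorem~7.3]{Ben}, which applies to stochastic approximations with steps $1/n$ and bounded martingale noise. It states that $z(n)\to z^*$ with positive probability, provided that $z^*$ is asymptotically stable for $F$ and each of its neighborhoods is reached at arbitrarily late times with positive probability.

For the second condition, take a sequence of action pairs with limiting frequencies $p_iq_j$. Each of its initial segments has positive probability, and along it $z(n)\to z^*$.

For the first condition, a pure equilibrium is strict, so all eigenvalues of the Jacobian are negative. In the cyclic case, consider the invariant subspace $b_3=\dots=b_m=0$. If $z(t)$ solves \eqref{eq:F} there, then $e^tz(t)$ solves \eqref{eq:sub} without error terms. By the proof of Proposition~\ref{prop:cyclic}, $D$ decreases to zero. Together with the equations for $\alpha$ and $\beta$, this shows that $z^*$ is asymptotically stable within the subspace. The subspace contains a center manifold and all other eigenvalues are negative, so $z^*$ is asymptotically stable by the reduction principle \cite{Car}.
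\end{proof}

\begin{remark}
The restriction on the size of the game cannot be removed. Take Shapley's game with $1$ added to all payoffs: $A_{ij}=2$ if $j=i+1$ modulo $3$, $A_{ij}=1$ otherwise, and $B=A^T$. It is nondegenerate, and its only equilibrium is linearly unstable for the replicator dynamics. By \cite{HP}, convergence to such an equilibrium, or to a non-equilibrium, has probability zero. So the strategies almost surely do not converge. We do not treat degenerate games or zero payoffs.
\end{remark}

\section{A limit theorem for the distance to equilibrium}\label{sec:rate}

Let $(p,q)$ be cyclic. In terms of the ratios \eqref{eq:ratios}, define
\[
\kappa_A=\frac{(1-k_1)(1-k_2)}{1-k_1k_2},\qquad \kappa_B=\frac{(1-l_1)(1-l_2)}{1-l_1l_2},\qquad \omega=\sqrt{\kappa_A\kappa_B}.
\]
The coefficient $d$ of the previous section equals $(1-k_1)\tilde A_{11}+(1-k_2)\tilde A_{22}$. Solving \eqref{eq:fix} and expanding, we find
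\[
d=(1+\omega^2)\,\frac{(1-k_1k_2)(1-l_1l_2)}{1-k_1k_2l_1l_2}.
\]

\begin{theorem}\label{th:rate}
Almost surely on the event that $(x(n),y(n))\to(p,q)$,
\[
\lim_{n\to\infty}\ (\log n)\left[\kappa_B\Big(\log\frac{x_1(n)p_2}{x_2(n)p_1}\Big)^2+\kappa_A\Big(\log\frac{y_1(n)q_2}{y_2(n)q_1}\Big)^2\right]=\frac{4d\,(1+4\omega^2)}{\omega^2}.
\]
\end{theorem}

Up to a null set, this event is $\Omega_{p,q}$. We keep the notation of the proof of Proposition~\ref{prop:cyclic}, and first show that $H$ varies slowly.

\begin{lemma}\label{lem:slow}
Almost surely on $\Omega_{p,q}$, $H>0$ for large $\tau$ and $(\log H)'\to0$.
\end{lemma}

\begin{proof}
Near the equilibrium, $H\asymp\Theta^2+\Psi^2$ and $\pi=O(H)$. By \eqref{eq:HD}, $H'=O(|\eps|H+e^{-\delta\tau})$. Since $\eps\to0$, we have $(\log H)'=o(1)$ at times when $H\ge\frac12e^{-\delta\tau/2}$. Therefore, if $H\ge e^{-\delta\tau/2}$ at one sufficiently late time, this inequality persists and the claim follows. Otherwise $H=O(e^{-\delta\tau/2})$. In that case $x(n)-p$ and $y(n)-q$ are $O(n^{-\delta/4})$, and so is $z(n)-z^*$ by \eqref{eq:lln}. This has probability zero by Lemma~\ref{lem:trap}.
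\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Lemma~\ref{lem:slow} has two consequences. First, the errors $O(e^{-\delta\tau})$ are smaller than any power of $H$. Second, for $k>0$, variation of constants shows that
\begin{equation}\label{eq:slave}
f'=-f+O(H^k)\quad\Longrightarrow\quad f=O(H^k).
\end{equation}
In particular $\eps=O(H)$, by \eqref{eq:red}.

Put $P=\tilde p(1-\tilde p)$ and $Q=\tilde q(1-\tilde q)$. We have $\tilde q=(\tilde A_{22}-\tilde A_{12})/d$ and $v=\det\tilde A/d$, with analogous formulas for the other player. These give
\[
\frac{dQ}{v}=\kappa_A,\qquad \frac{dP}{1-v}=\kappa_B .
\]
Introduce the complex coordinate
\[
\zeta=\sqrt{vP/2}\;\Theta+\ii\sqrt{(1-v)Q/2}\;\Psi,\qquad
|\zeta|^2=\frac{v(1-v)}{2d}\big(\kappa_B\Theta^2+\kappa_A\Psi^2\big),
\]
where $|\zeta|$ is the modulus. Since $X-\tilde p=P\Theta+O(H)$ and $Y-\tilde q=Q\Psi+O(H)$, we get
\[
H=|\zeta|^2+O(H^{3/2}),\qquad \pi=\omega\,\mathrm{Im}(\zeta^2)+O(H^{3/2}),\qquad \zeta'=-\ii\omega\zeta+O(H).
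\]
Let $\phi=1/(1-2\ii\omega)$, so that $1+2\ii\omega\phi=\phi$. The function $f=\eps-\omega\,\mathrm{Im}(\phi\zeta^2)$ satisfies $f'=-f+O(H^{3/2})$. By \eqref{eq:slave},
\[
\eps=\omega\,\mathrm{Im}(\phi\zeta^2)+O(H^{3/2}).
\]
We insert this in \eqref{eq:HD}, using $2\,\mathrm{Im}(\zeta^2)\,\mathrm{Im}(\phi\zeta^2)=|\zeta|^4\,\mathrm{Re}\,\phi-\mathrm{Re}(\phi\zeta^4)$. The result is
\[
H'=-\Lambda H^2+\mathrm{Re}(\phi_1\zeta^4)+O(H^{5/2}),\qquad \Lambda=\frac{\omega^2}{2v(1-v)(1+4\omega^2)},
\]
for a complex constant $\phi_1$.

The oscillating term is removed by passing to $G=H+\mathrm{Re}\big(\phi_1\zeta^4/(4\ii\omega)\big)$. Indeed $G=H+O(H^2)$ and $G'=-\Lambda H^2+O(H^{5/2})$. Hence $(1/G)'\to\Lambda$ and $\tau|\zeta|^2\to1/\Lambda$, that is,
\[
\tau\big(\kappa_B\Theta^2+\kappa_A\Psi^2\big)\to\frac{2d}{v(1-v)\Lambda}=\frac{4d\,(1+4\omega^2)}{\omega^2}.
\]
Finally, $\tau=\log n+O(1)$, and $\Theta,\Psi$ differ from the two logarithms in the statement by $O(n^{-\gamma})$.
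\end{proof}

\begin{remark}
The limit in Theorem~\ref{th:rate} depends neither on the initial weights nor on the realization. The players do learn a cyclic equilibrium, but the number of rounds needed to stay within distance $\rho$ of it grows exponentially in $\rho^{-2}$.
\end{remark}

\end{document}
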